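```latex
\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cond}{\mathfrak{c}}
\newcommand{\sod}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
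\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{example*}{Example}
\newtheorem*{convention}{Conventions}

\begin{document}

\title[Two-dimensional components of ruled surfaces]{Two-dimensional components\\
in derived categories of ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a semiorthogonal decomposition of a rational or ruled surface has at
most one component of countable Rouquier dimension two. It follows that no such
surface contains two semiorthogonal copies of Krah's phantom, and that the
Noetherian conjecture for rational surfaces reduces to phantoms of dimension at
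most one.
\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

\noindent
The number of components in a semiorthogonal decomposition is usually bounded by
additive invariants, such as the Grothendieck group or Hochschild homology. A
\emph{phantom} is a non-zero admissible subcategory on which both of these vanish.
The first examples were found in \cite{BBKS,GO}. Later, Krah \cite{Krah}
constructed one on the blow-up of $\IP^2$ in ten general points, and many more
rational examples are now known \cite{MXY,HLSZ}.

Phantoms are what stands in the way of Kuznetsov's Noetherian conjecture
\cite{Kuznetsov}, which says that descending chains of admissible subcategories
stabilise. For rational surfaces, a basic question is whether phantoms accumulate.
A blow-up of $\IP^2$ in many points contains a copy of Krah's phantom for every
choice of ten of the points. Can several copies, embedded in any way, occur in one
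decomposition?

No additive invariant can decide this. We use instead the countable Rouquier
dimension $\cdim$ of Olander \cite{Olander}, which is at most two for all
categories in question. Our main result says that the value two is attained at
most once.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $Y$ be a smooth complex projective surface which has Kodaira dimension
$-\infty$ or positive geometric genus. In every semiorthogonal decomposition
$\Db(Y)=\sod{\cA_1,\ldots,\cA_n}$, all components with at most one exception
satisfy $\cdim\cA_i\leq1$.
\end{theorem*}

The closest earlier results are the following. Olander \cite{Olander} bounds the
dimension of each component separately. Kawamata and Okawa \cite{KO} single out one
component, the one containing the general skyscraper sheaf, if $Y$ has a
holomorphic two-form. We use their theorem for $p_g>0$. Pirozhkov classifies the
admissible subcategories of $\IP^2$ in \cite{Pirozhkov}, and restricts those
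supported on curves in \cite{Pirozhkov-curves}. On an arbitrary rational surface
there is neither a two-form nor a classification, and a two-dimensional component
need not contain any skyscraper sheaf; see Example~\ref{ex:O-perp}.

The proof compares an object $E$ with its Serre dual $E\otimes\omega_Y[2]$. If $E$
cannot be built in two steps from a fixed countable set, then a certain trace is
non-zero. This forces $E$ to have torsion along a moving point, or along a moving
curve of non-negative canonical degree. We then show that such torsion cannot
appear on both sides of a decomposition. The trace is a variant of the two-form of
Mumford \cite{Mumford}, and the use of families to bound dimensions from below
goes back to Oppermann \cite{Oppermann}. The second part relies on a lemma of Mukai
\cite{Mukai} and on decomposing a skyscraper sheaf, as in \cite{KO,Pirozhkov}.

\smallskip

Applications are in Section~\ref{sec:examples}. The following two are
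Corollary~\ref{cor:two-copies} and Example~\ref{ex:many-points}.

\begin{proposition*}
A semiorthogonal decomposition of a rational or ruled surface has at most one
component which is equivalent to Krah's phantom, for ten very general points, or to
the derived category of a surface.
\end{proposition*}

\begin{example*}
On a blow-up of $\IP^2$ in any number of very general points, no two copies of
Krah's phantom are semiorthogonal, even after mutations.
\end{example*}

We do not prove the Noetherian conjecture for rational surfaces. By
Corollary~\ref{cor:noetherian}, it can only fail through phantoms of dimension at
most one, and we do not know whether these exist. Our upper bounds concern the
countable dimension, not the ordinary Rouquier dimension. Surfaces with $p_g=0$ and
non-negative Kodaira dimension are not covered by the main theorem.

\begin{convention}
The ground field is $\IC$. Throughout, $Y$ is a smooth connected projective surface
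with canonical bundle $\omega$ and canonical class $K$. We call $Y$ \emph{ruled} if
it has Kodaira dimension $-\infty$. Curves on $Y$ are irreducible and reduced.
Functors between derived categories are derived. In a decomposition
$\sod{\cB,\cA}$ we have $\Hom^\bullet(\cA,\cB)=0$, that is, $\cB=\cA^\perp$.

For $E\in\Db(Y)$, we write $\cH(E)$ for the sum of the cohomology sheaves of $E$. A
subvariety of $Y$ is \emph{associated to $E$} if its generic point is an associated
point of $\cH(E)$. For a sheaf $F$ and a closed set $Z$, we denote by
$F_Z\subseteq F$ the subsheaf of sections supported in $Z$.
\end{convention}

\section{Preliminaries}

\noindent
Here we fix terminology concerning dimension, fields of definition and families.

\subsubsection*{Countable dimension}
Let $\Omega$ be a set of objects in a triangulated category $\cT$. As in
\cite{Rouquier}, $\sod{\Omega}_1$ consists of the direct summands of finite sums of
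shifts of objects in $\Omega$. Inductively, $\sod{\Omega}_{n+1}$ consists of the
direct summands of cones of maps from $\sod{\Omega}_1$ to $\sod{\Omega}_n$. The
\emph{countable Rouquier dimension} $\cdim\cT$ is the least $n$ such that
$\cT=\sod{\Omega}_{n+1}$ for a countable set $\Omega$. It does not increase under
essentially surjective exact functors. Olander \cite{Olander} proves
$\cdim\Db(X)=\dim X$ for every smooth complex projective variety $X$. Hence
admissible subcategories of $\Db(Y)$ have dimension at most two.

A morphism $f$ is an \emph{$\Omega$-coghost} if $\Hom^\bullet(f,G)=0$ for all
$G\in\Omega$. We will need the ghost lemma \cite{Rouquier} in this form: if $f_1$
and $f_2$ are $\Omega$-coghosts and $g$ has target in $\sod{\Omega}_2$, then
$gf_2f_1=0$.

\subsubsection*{Fields of definition}
Fix a countable algebraically closed subfield $\kk\subset\IC$ over which $Y$ is
defined. The group $\Aut(\IC/\kk)$ acts on the points and curves of $Y$, and on
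isomorphism classes in $\Db(Y)$. Elements of one orbit are called \emph{conjugate}.
A point or curve is \emph{constant} if it is defined over $\kk$. A curve which is
not constant is \emph{mobile}. A closed point lying on no constant curve is
\emph{generic}.

\begin{lemma} \label{lem:conjugates}
\leavevmode
\begin{enumerate}
\item All generic points are conjugate, and each mobile curve contains one.
\item A mobile curve is nef, and numerically equivalent to its conjugates.
\item Given $E,F\in\Db(Y)$, some conjugate of $F$ has no mobile associated curve in
      common with $E$.
\item If $C$ is mobile and $C^2=0$, then there is a morphism $f\colon Y\to D$ onto
      a smooth curve, defined over $\kk$, whose fibres over the non-constant points
      are exactly the conjugates of $C$. These fibres are smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Generic points are the $\kk$-embeddings $\kk(Y)\to\IC$, and any two of them
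differ by an automorphism of $\IC$. A mobile curve meets the constant curves in
countably many points.

(2) The N\'eron--Severi group is defined over $\kk$. So $C^2=C\cdot C'\geq0$ for a
conjugate $C'\neq C$.

(3) The objects and their associated curves are defined over algebraically closed
subfields of finite transcendence degree over $\kk$. After conjugating one of
these fields, their intersection is $\kk$.

(4) The closure of the orbit of $C$ in the Hilbert scheme is a $\kk$-variety of
positive dimension. Its general members are irreducible, and pairwise disjoint
since $C^2=0$. Thus a general point of $Y$ lies on exactly one of them, and the
parameter space is a curve. We get a rational map to its normalisation $D$. This is
a morphism, as its general fibres are disjoint. The last claim is generic
smoothness.
\end{proof}

\subsubsection*{Families}
A \emph{family} is an object $\cG\in\Db(S\times Y)$, where $S$ is a smooth affine
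variety, together with a point $s\in S(\IC)$. We require $S$ and $\cG$ to be defined
over $\kk$, and $s$ to lie over the generic point of $S_\kk$. Every object of
$\Db(Y)$ is the fibre $\cG_s$ of a family. Denote by $R$ the complex coordinate ring
of $S$, and by $\mm$ the ideal of $s$. For a complex $M$ of $R$-modules, put
\[ \Phi_\cG(M)=\mathrm{pr}_{Y*}(\cG\otimes_RM), \qquad\text{so that}\qquad
   \Phi_\cG(\cO_s)=\cG_s . \]
On complexes supported at $s$, this functor does not change if $S$ is replaced by
an \'etale neighbourhood of $s$ defined over $\kk$. We will do so freely. By generic
flatness, we may then assume that the cohomology sheaves of $\cG$ are flat over
$S$.

Suppose that $\cG$ is a flat sheaf. Any filtration of $\cG_s$ defined over the
algebraic closure of $\kk(S)$ extends to a filtration of $\cG$ with flat quotients.
If $B$ has finite length and is supported at $s$, then $\Phi_\cG(B)$ is a sheaf,
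namely an iterated extension of copies of $\cG_s$.

\subsubsection*{Traces}
Fix such a module $B$ and a class $e\colon\cO_s\to B[2]$. For a morphism
$w\colon\Phi_\cG(B)\to\cG_s\otimes\omega$, we set
\[ t(\cG,w)=\tr\big(w[2]\circ\Phi_\cG(e)\big)\in H^2(Y,\omega)=\IC . \]
By Serre duality, $\Phi_\cG(e)=0$ if and only if $t(\cG,w)=0$ for all $w$.

\begin{lemma} \label{lem:additive}
Let $\cG'\to\cG\to\cG''$ be a triangle of families. Let $w$ be as above, and assume
that the induced map $\Phi_{\cG'}(B)\to\cG''_s\otimes\omega$ is zero. Then there are
$w'$ and $w''$ with
\[ t(\cG,w)=t(\cG',w')+t(\cG'',w'') . \]
For a short exact sequence of flat sheaves, $w'$ and $w''$ are the maps induced
by~$w$.
\end{lemma}

\begin{proof}
The triangle gives two-step filtrations on $\cG_s$ and $\Phi_\cG(B)$, and
$\Phi_\cG(e)$ is a morphism in the filtered derived category. The assumption says
exactly that $w$ lifts to this category. Let $w'$ and $w''$ be the graded pieces of
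a lift. The formula is the additivity of traces for filtered perfect complexes
\cite[V.3.7.7]{Illusie}.
\end{proof}

\section{Small objects} \label{sec:small}

\noindent
Let $\Theta$ be the set of isomorphism classes in $\Db(Y)$ which are defined over
$\kk$. It is countable. This section gives a geometric criterion for an object to
lie in $\sod{\Theta}_2$.

\begin{definition}
An object $E\in\Db(Y)$ is \emph{large} if one of its associated subvarieties is a
generic point, or a mobile curve $C$ with $K\cdot C\geq0$. Otherwise $E$ is
\emph{small}.
\end{definition}

\subsection{Reduction to a class of degree two}

\begin{lemma} \label{lem:reduction}
Let $\cG$ be a family such that $\Phi_\cG(e)=0$ for all $e\colon\cO_s\to B[2]$ with
$B$ of finite length and supported at $s$. Then $\cG_s\in\sod{\Theta}_2$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_\cG$ and $E=\cG_s$. Choose an exact sequence
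\[ 0\to N\to F_1\to F_0\to\cO_s\to0 \]
with $F_0$ and $F_1$ finite free $R$-modules. It gives a triangle
$P\to\cO_s\xrightarrow{\varepsilon}N[2]$, where $P=\Cone(F_1\to F_0)$.

We claim that $\Phi(\varepsilon)=0$. The complex
$V=\mathrm{pr}_{S*}(\cG\otimes E^\vee)$ is perfect over $R$, and
$\Hom(E,\Phi(M)[2])=H^2(V\otimes_RM)$ for all $M$. The element $\Phi(\varepsilon)$
of the finite module $H^2(V\otimes_RN)$ is killed by $\mm$. So it suffices to show
that it vanishes in the $\mm$-adic completion. By the Artin--Rees lemma, this
completion is $\varprojlim H^2(V\otimes_RN/\mm^nN)$, and each component of
$\Phi(\varepsilon)$ is zero by assumption.

It follows that $E$ is a direct summand of $\Phi(P)$. Represent $\cG$ by a bounded
complex of coherent sheaves defined over $\kk$. Then $\Phi(R)$ is a filtered union
of coherent subcomplexes defined over $\kk$, and $R$ acts on it by chain maps.
Hence $\Phi(P)$ is a filtered union of cones of maps between objects of $\Theta$.
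As $E$ is compact, the split inclusion $E\to\Phi(P)$ factors through one of these
cones.
\end{proof}

\subsection{D\'evissage}

\begin{proposition} \label{prop:small}
Let $E\in\Db(Y)$ be small. Assume that $Y$ is ruled or that $\cH(E)$ is torsion.
Then $E\in\sod{\Theta}_2$.
\end{proposition}

\begin{proof}
Choose a family with fibre $E$ and fix $e\colon\cO_s\to B[2]$. Call a family $\cG$
over $S$ \emph{inert} if $\Phi_\cG(e)=0$. By Lemma~\ref{lem:reduction}, we have to
show that our family is inert. By Lemma~\ref{lem:additive}, the middle term of a
triangle $\cG'\to\cG\to\cG''$ is inert if the outer terms are inert and
\begin{equation} \tag{$*$}
\text{every } w \text{ induces the zero map }
\Phi_{\cG'}(B)\to\cG''_s\otimes\omega .
\end{equation}
We apply this to several filtrations in turn.

\smallskip\noindent
\emph{Step 1: cohomology and support.}
Truncation triangles satisfy $(*)$ for degree reasons, since the cohomology sheaves
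are flat. So we may assume that $\cG$ is a flat sheaf.

List the associated subvarieties $Z_1,\ldots,Z_r$ of $\cG_s$ by non-decreasing
dimension, and filter $\cG_s$ by the subsheaves of sections supported in
$Z_1\cup\dots\cup Z_j$. Condition $(*)$ holds because the quotient by such a
subsheaf has no sections with that support. The $j$-th graded piece has $Z_j$ as
its only associated subvariety. So we may assume that $\cG_s$ has a single
associated subvariety $Z$. As $E$ is small, $Z$ falls under one of the next three
steps.

\smallskip\noindent
\emph{Step 2: $Z=Y$, or $Z$ is a curve with $K\cdot Z<0$.}
In the first case $Y$ is ruled, so there is an ample class $h$ with $K\cdot h<0$,
and we use the slope defined by $h$. In the second case, we use the Euler
characteristic divided by the multiplicity along $Z$. Both times, tensoring with
$\omega$ lowers the slope of every sheaf by the same positive amount.

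Therefore the Harder--Narasimhan filtration of $\cG_s$ satisfies $(*)$, and we may
assume that $\cG_s$ is semistable. Then $\Phi_\cG(B)$ is semistable, of slope
greater than that of $\cG_s\otimes\omega$. Every $w$ is zero, so $\cG$ is inert.

\smallskip\noindent
\emph{Step 3: $Z$ is a constant point.}
Let $I$ be the ideal of $Z$, and filter $\cG_s$ by the annihilators of the powers
of $I$. Since $I$ is defined over $\kk$, the piece $\cG'$ belonging to $I^j$ is
killed by $I^j$ after shrinking $S$. The same then holds for $\Phi_{\cG'}(B)$,
which gives $(*)$. So we may assume that $\cG$ is a sheaf on $S\times Z$. Now
$\Phi_\cG(e)$ is the direct image of a class in $\Ext^2$ between vector spaces, and
vanishes. Together with Step~1, this treats all sheaves supported on constant
points.

\smallskip\noindent
\emph{Step 4: $Z$ is a constant curve $C$, or a non-constant point on one.}
We filter by the annihilators of the powers of the ideal of $C$, as in Step~3. Each
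non-zero graded piece embeds locally into a sum of copies of $\cG_s$, so it again
has $Z$ as its only associated subvariety. Hence we may assume that $\cG$ is a
sheaf on $S\times C$. After shrinking $S$, it has no sections supported over the
singular points of $C$, which are constant.

Let $\tilde C\to C$ be the normalisation and $\cond\subseteq\cO_C$ the conductor.
The subsheaf $\cG'=\cond\cG$ satisfies $(*)$, as $w$ is linear over $\cO_Y$. The
quotient is supported on constant points, hence inert. Moreover, $\cG$ embeds into
the direct image of its restriction to the smooth locus of $C$. The ring
$\cO_{\tilde C}$ acts on this direct image and preserves $\cond\cG$. So $\cG'$ comes
from $S\times\tilde C$, and $\Phi_{\cG'}(e)$ is the direct image of a class in
$\Ext^2$ between coherent sheaves on $\tilde C$. This group is zero.
\end{proof}

\begin{corollary} \label{cor:small}
Let $\cA\subseteq\Db(Y)$ be admissible. Then $\cdim\cA\leq1$ in each of the
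following cases.
\begin{enumerate}
\item $Y$ is ruled and all objects of $\cA$ are small.
\item All objects of $\cA$ are supported on a fixed proper closed subset of $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (2), enlarge $\kk$ so that the subset is defined over it. Then all objects
of $\cA$ are small and torsion. In both cases $\cA\subseteq\sod{\Theta}_2$ by the
proposition. Applying a projection functor $\pi\colon\Db(Y)\to\cA$, we find
$\cA=\sod{\pi\Theta}_2$.
\end{proof}

\section{The two-dimensional component} \label{sec:main}

\noindent
Let $\Db(Y)=\sod{\cB,\cA}$ be a semiorthogonal decomposition. Choose $\kk$ such that
a classical generator of $\cA$ is defined over it. Then $\cA$ and $\cB$ are stable
under conjugation. Until Theorem~\ref{thm:main}, the surface $Y$ is arbitrary.

\subsection{Torsion on the two sides}

The second part of the following proof is the argument of Mukai's lemma
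\cite[\S2]{Mukai}, applied to local cohomology.

\begin{lemma} \label{lem:mukai}
Let $A\in\cA$ and $B\in\cB$. Then $\Ext^1(\cH(A),\cH(B))=0$. Moreover, let
$Z\subsetneq Y$ be closed, and put $T=\cH(A)_Z$ and $T'=\cH(B)_Z$. Then
$c_1(T)\cdot c_1(T')\leq0$, and in case of equality
\[ \Hom(T,T')=0=\Hom(T',T\otimes\omega) . \]
\end{lemma}

\begin{proof}
Consider the spectral sequence
\[ E_2^{p,q}=\bigoplus_i\Ext^p(\cH^i(A),\cH^{i+q}(B))
   \ \Longrightarrow\ \Hom(A,B[p+q])=0 . \]
It is concentrated in the columns $p=0,1,2$. So the column $p=1$ survives, and must
vanish.

Put $F=\cH(A)$ and $F'=\cH(B)$. Neither $F/T$ nor $F'/T'$ has sections supported in
$Z$. Hence $\Hom(T,F'/T')=0$, and $\Ext^2(F/T,T')=0$ by Serre duality. In
\[ \Ext^1(F,T')\to\Ext^1(T,T')\to\Ext^1(T,F') \]
the first map is therefore surjective and the second is injective. The composition
factors through $\Ext^1(F,F')=0$, so $\Ext^1(T,T')=0$. Riemann--Roch for torsion
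sheaves and Serre duality now give
\[ -c_1(T)\cdot c_1(T')=\dim\Hom(T,T')+\dim\Hom(T',T\otimes\omega) . \qedhere \]
\end{proof}

\begin{proposition} \label{prop:one-side}
At least one of $\cA$ and $\cB$ consists of small objects.
\end{proposition}

\begin{proof}
Assume that both contain a large object. We say that a subvariety \emph{occurs} in
a category if it is associated to one of its objects.

\smallskip\noindent
\emph{Step 1: mobile curves occur in both categories.}
Suppose that generic points occur in both. By Lemma~\ref{lem:conjugates}(1), the
same point $y$ occurs in both. For $Z=\{y\}$ we then obtain non-zero sheaves $T$
and $T'$ supported at $y$. Thus $\Hom(T,T')\neq0$, contradicting
Lemma~\ref{lem:mukai}.

So a mobile curve $C$ occurs in one category. If none occurs in the other, then a
generic point does, and we can take it on $C$. For $Z=C$, one of $T$ and $T'$ has
support $C$, while the other is non-zero of finite length. The first sheaf has a
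non-zero map to the second, and to its twist by $\omega$. This again contradicts
Lemma~\ref{lem:mukai}.

\smallskip\noindent
\emph{Step 2: these curves are fibres.}
Let $C$ and $C'$ be mobile curves associated to $A\in\cA$ and $B\in\cB$,
respectively. After conjugating $B$, the two objects have no mobile associated
curve in common. For $Z=C\cup C'$, the classes $c_1(T)$ and $c_1(T')$ are then
positive multiples of $C$ and $C'$. Lemma~\ref{lem:mukai} yields $C\cdot C'\leq0$.
As both curves are nef, the Hodge index theorem shows that they are numerically
proportional, with $C^2=0$.

By Lemma~\ref{lem:conjugates}(4), there is a fibration $f\colon Y\to D$ with the
following property: the mobile curves occurring in $\cA$ are exactly the fibres
over non-constant points, and the same holds for $\cB$. Fix such a fibre $C$, and
objects $A_0\in\cA$ and $B_0\in\cB$ to which it is associated. Since $C^2=0$,
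Lemma~\ref{lem:mukai} gives, for all $A\in\cA$ and $B\in\cB$,
\begin{equation} \tag{$**$}
\Hom(\cH(A)_C,\cH(B)_C)=0=\Hom(\cH(B)_C,\cH(A)_C\otimes\omega) .
\end{equation}

\smallskip\noindent
\emph{Step 3: the fibres have positive genus.}
The sheaves $\cH(A_0)_C$ and $\cH(B_0)_C$ surject onto $\cO_y$ for every $y\in C$.
By $(**)$, no closed point of $C$ occurs in $\cA$ or in $\cB$. Every generic point
is conjugate to a point of $C$, so no generic point occurs at all. As $\cA$ has a
large object, we conclude that $K\cdot C\geq0$. Hence $C$ has genus at least one.

\smallskip\noindent
\emph{Step 4: decomposing a point.}
The sheaf $\cH(A_0)/\cH(A_0)_C$ is locally free at a general point $y\in C$. Near
such a point, $\cH(A_0)_C$ is a direct summand of $\cH(A_0)$. So there is a map
$\varphi\colon\cH(A_0)\to\cO_y$ which is non-zero on $\cH(A_0)_C$.

Take the triangle $A\to\cO_y\to B$ with $A\in\cA$ and $B\in\cB$. The map
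$\cO_y\to\cH^0(B)$ is zero because $y$ does not occur in $\cB$. The long exact
cohomology sequence therefore becomes
\[ 0\to\cH(B)\to\cH(A)\to\cO_y\to0 . \]
Since $\Ext^1(\cH(A_0),\cH(B))=0$, the map $\varphi$ lifts to $\cH(A)$. Consequently
$T=\cH(A)_C$ surjects onto $\cO_y$, with kernel $T'=\cH(B)_C$. By Step~3, $T$ has no
subsheaf of finite length. So $T$ and $T'$ are non-zero and equal at the generic
point of $C$.

The fibre $C$ is smooth of positive genus, and $f_*\omega$ commutes with base
change near $f(C)$. Hence $\omega$ has a section on a neighbourhood of $C$ which is
not identically zero on $C$. Multiplication by this section gives a non-zero map
$T'\to T\otimes\omega$, in contradiction to $(**)$.
\end{proof}

\subsection{Uniqueness}

\begin{theorem} \label{thm:main}
Assume that $Y$ is ruled or that $p_g(Y)>0$. Then every semiorthogonal
decomposition $\Db(Y)=\sod{\cA_1,\ldots,\cA_n}$ has at most one component with
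$\cdim\cA_i=2$.
\end{theorem}

\begin{proof}
Let $i<j$, and put $\cA=\cA_j$ and $\cB=\cA_j^\perp\supseteq\cA_i$. If $Y$ is ruled,
then $\cA_i$ or $\cA_j$ consists of small objects by
Proposition~\ref{prop:one-side}. Now apply Corollary~\ref{cor:small}(1).

If $p_g(Y)>0$, we use the theorem of Kawamata and Okawa \cite{KO}: for one of the
two categories $\cA$ and $\cB$, all objects are supported in the base locus of
$|K|$. So Corollary~\ref{cor:small}(2) applies to $\cA_i$ or $\cA_j$.
\end{proof}

\begin{corollary} \label{cor:noetherian}
Let $Y$ be rational, and let $\cT_1\supsetneq\cT_2\supsetneq\cdots$ be an infinite
chain of admissible subcategories of $\Db(Y)$. Then $\cT_i\cap\cT_{i+1}^\perp$ is a
phantom of countable dimension at most one for all but finitely many $i$.
\end{corollary}

\begin{proof}
Any finite number of these categories are components of one decomposition of
$\Db(Y)$. By the theorem, at most one of them has dimension two. The Grothendieck
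group and the Hochschild homology of $Y$ are free of finite rank, and additive
under decompositions. So both vanish for almost all $i$.
\end{proof}

\section{Examples} \label{sec:examples}

\noindent
In order to apply the theorem to a category, we need to know that its dimension is
two. We give a numerical criterion and check it for Krah's phantom.

\subsection{Orthogonals of line bundles}

The first assumption below is a common feature of the collections known to define
phantoms; see \cite[Rem.~6.13]{KLP}.

\begin{proposition} \label{prop:criterion}
Let $(L_1,\ldots,L_r)$ be an exceptional sequence of line bundles on $Y$ with
$\Hom(L_i,L_j)=0$ for $i\neq j$. Assume that there is an ample class $h$ with
\[ K\cdot h>0 \qquad\text{and}\qquad
   (L_i-L_j)\cdot h\leq K\cdot h \quad\text{for all } i,j . \]
Then $\cP=\sod{L_1,\ldots,L_r}^\perp$ has countable dimension two.
\end{proposition}

\begin{proof}
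\emph{Step 1: a family of sheaves on curves.}
Take a general pencil in a very ample multiple of $h$. On its geometric generic
member $\omega$ has positive degree, so some power of $\omega$ has a non-zero
section. Extracting a root, we obtain a smooth curve $C$, finite over this member,
with a non-zero section $\lambda$ of $\omega|_C$. Here and below, restriction to
$C$ means pull-back.

Let $g$ be the genus of $C$, and let $M_0$ be a general line bundle on $C$ of degree
$g-1+\min_i\deg L_i|_C$. Then $M_0\otimes L_i^{-1}$ has degree at most $g-1$. By the
assumption on $h$, the degree of $M_0\otimes L_i^{-1}\otimes\omega$ is at least
$g-1$. Therefore
\[ H^0(C,M_0\otimes L_i^{-1})=0=H^1(C,M_0\otimes L_i^{-1}\otimes\omega)
   \qquad\text{for all } i . \]
Put $M=M_0(p_0)$ for some $p_0\in C$. The same vanishing holds for $M(-p)$ in place
of $M_0$, if $p\in C$ is general.

Spread out $C$, $\lambda$ and $M$ over a smooth affine curve $D$. We obtain a smooth
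projective family of curves $C_t$, whose total space has a dominant map $\phi$ to
$Y$. For a point $s\in C_t$, there is an exact sequence
\[ 0\to\phi_*(M|_{C_t}(-s))\to\phi_*(M|_{C_t})\to\cO_{\phi(s)}\to0 . \]
Over an affine open subset $S$ of the total space, these sequences form an exact
sequence $0\to\cG\to\cM\to\cQ\to0$ of flat sheaves on $S\times Y$.

Assume now that $\cP=\sod{\Omega}_2$ with $\Omega$ countable. Choose $\kk$ such that
$\Omega$ and all of the above are defined over it, and take $s$ over the generic
point of $S_\kk$. Then $\phi$ is \'etale at $s$, and $\lambda(s)\neq0$. Moreover,
$G=\cG_s$ satisfies
\[ \Hom(L_i,G)=0, \qquad \Ext^m(L_i,G\otimes\omega)=0 \quad\text{for } m\geq1 . \]

\smallskip\noindent
\emph{Step 2: a non-zero trace.}
Let $e=e_2e_1$ generate $\Ext^2_S(\cO_s,\cO_s)$, where $e_1$ and $e_2$ have degree
one. Multiplication by $\lambda$ defines compatible maps $w$ for $\cG$, $\cM$ and
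$\cQ$. The family $\cM$ is pulled back from the curve $D$, so $\Phi_\cM(e)=0$. On
the other hand, $\Phi_\cQ(e)=\phi_*e$ generates
$\Ext^2(\cO_{\phi(s)},\cO_{\phi(s)})$, and $w$ is an isomorphism on $\cQ_s$.
Lemma~\ref{lem:additive} gives
\[ t(\cG,w)=-t(\cQ,w)\neq0 . \]

\smallskip\noindent
\emph{Step 3: projection to $\cP$.}
Consider the triangle $G'\to G\xrightarrow{\eta}P$ with
$G'\in\sod{L_1,\ldots,L_r}$ and $P\in\cP$. It is computed by the mutations
\[ G_r=G, \qquad
   G_{i-1}=\Cone\big(\Hom^\bullet(L_i,G_i)\otimes L_i\to G_i\big), \qquad P=G_0 . \]
For $j<i$, the complex $\Hom^\bullet(L_j,L_i)$ lies in positive degrees. By
descending induction, so does $\Hom^\bullet(L_j,G_i)$ for all $j\leq i$. Thus $G'$
is an iterated extension of objects $L_i[-m]$ with $m\geq1$. It follows that
$\Hom(G',G\otimes\omega)=0$, so $w\colon G\to G\otimes\omega$ factors through
$\eta$. By Step~2, this implies $\eta[2]\circ\Phi_\cG(e)\neq0$.

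Finally, let $F\in\Omega$. The complex
$V=\mathrm{pr}_{S*}(\cG\otimes F^\vee\otimes\omega)$ is defined over $\kk$. Near $s$
it is therefore a sum of shifted free modules, and $V\otimes e_1$ and
$V\otimes e_2$ are zero on cohomology. By Serre duality, this says that
$\Phi_\cG(e_1)$ and $\Phi_\cG(e_2)$ are $\Omega$-coghosts. As $P\in\sod{\Omega}_2$,
the ghost lemma gives $\eta[2]\circ\Phi_\cG(e)=0$, a contradiction.
\end{proof}

\subsection{Krah's phantom}

Let $X$ be the blow-up of $\IP^2$ in ten very general points. Denote by $H$ the
pull-back of a line and by $E_1,\ldots,E_{10}$ the exceptional curves, and put
\[ E=\textstyle\sum_iE_i, \qquad D_i=-6H+2E-E_i, \qquad F=-19H+6E . \]
By \cite[Thm.~1.1]{Krah}, the sequence
\[ \cO,\ \cO(D_1),\ldots,\cO(D_{10}),\ \cO(F),\ \cO(2F) \]
is exceptional, and its right orthogonal $\cP_X$ is a phantom.

\begin{lemma} \label{lem:krah}
The class $h=130H-41E$ satisfies the assumptions of
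Proposition~\ref{prop:criterion} for this sequence. Hence $\cdim\cP_X=2$.
\end{lemma}

\begin{proof}
The Seshadri constant of ten very general points in $\IP^2$ is at least $55/174$ by
\cite{Eckl}. As $55/174>6/19$, the class $19H-6E$ is nef. We have
\[ 6h=41(19H-6E)+H, \qquad h\cdot E_i=41, \qquad h^2=90 , \]
so $h$ is ample by the Nakai--Moishezon criterion. Furthermore,
\[ K_X\cdot h=20, \qquad D_i\cdot h=-1, \qquad F\cdot h=-10 . \]
The degrees along the sequence are $0,-1,\ldots,-1,-10,-20$. Any two differ by at
most $K_X\cdot h$. Since they do not increase and the line bundles are distinct,
there are no non-zero forward maps. There are no backward maps because the sequence
is exceptional.
\end{proof}

\begin{corollary} \label{cor:two-copies}
Let $Y$ be ruled. A semiorthogonal decomposition of $\Db(Y)$ has at most one
component which is equivalent to a phantom $\cP_X$ as above, or to the derived
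category of a smooth projective surface.
\end{corollary}

\begin{proof}
These categories have countable dimension two, by Lemma~\ref{lem:krah} and
\cite{Olander}. The dimension is invariant under exact equivalences, so
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example} \label{ex:many-points}
Let $Y$ be the blow-up of $\IP^2$ in $n\geq10$ very general points. Each choice of
ten points gives a morphism $Y\to X$, and so an embedding of a phantom $\cP_X$ into
$\Db(Y)$. For $n\geq20$, two such choices can be disjoint. Nevertheless, no two of
these phantoms are semiorthogonal. This remains true after any sequence of
mutations, since mutations do not change the equivalence class of a component.
\end{example}

\begin{example} \label{ex:O-perp}
Proposition~\ref{prop:criterion} also applies to the single line bundle $\cO_X$,
with the same class $h$. So $\cO_X^\perp$ has dimension two, although it contains
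no non-zero sheaf of finite length. The same holds for $\cP_X\subset\cO_X^\perp$.
\end{example}

\begin{remark}
A decomposition need not have a two-dimensional component:
$\Db(\IP^1\times\IP^1)$ decomposes into two copies of $\Db(\IP^1)$. Also,
Corollary~\ref{cor:two-copies} is particular to surfaces. The rational threefold
$X\times\IP^1$ contains two semiorthogonal copies of $\cP_X$, by the projective
bundle formula.
\end{remark}

\end{document}
```

Correction: in the introduction and in the proof of Theorem 4.3, "Kawamata and Okawa" should read "Kawatani and Okawa", as in the bibliography.
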